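\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A short proof of global well-posedness in $L^p$]
{A short proof of global well-posedness for the 1D cubic nonlinear Schr\"odinger equation in $L^p$, $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hyakuna's theorem that the cubic nonlinear Schr\"odinger equation on the line is globally well posed in $L^p$ for $2\le p<13/6$, including the persistence of the twisted variable. The proof works in the larger range $2\le p<7/3$. It does not decompose the data. The global bound comes from an exact identity for the Duhamel term, which replaces the conservation of mass, and from H\"older's inequality.
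\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{NLS}
iu_t+u_{xx}+|u|^2u=0,\quad u|_{t=0}=\phi\in L^p(\R).
\end{equation}
For $p=2$, Y. Tsutsumi \cite{yT} obtained global solutions from the conservation of mass. For $p\ne2$ the mass may be infinite, and the free group $U(t)\triangleq e^{it\pa_x^2}$ does not act on $L^p$. Zhou \cite{Zhou} overcame the second obstacle for $1<p<2$ by following the twisted variable $U(-t)u(t)$ in place of $u(t)$. Accordingly, one sets
\[
C_{\mathfrak S}(I;L^p)\triangleq\{u\,|\,U(-t)u(t)\in C(I;L^p)\},
\]
normed by $\sup_{t\in I}\|U(-t)u(t)\|_{L^p}$ when $I$ is compact, and adopts the following notion from \cite{Hglobal}.

\begin{defn}\label{WP}
Problem (\ref{NLS}) is \emph{locally well posed in $L^p$} if to each $M>0$ there correspond a time $T>0$ and an auxiliary space $Z_T$ such that every $\phi$ with $\|\phi\|_{L^p}\le M$ gives rise to exactly one solution in $C_{\mathfrak S}([-T,T];L^p)\cap Z_T$, and this solution depends continuously on $\phi$ in that space. It is \emph{globally well posed in $L^p$} if, in addition, each of these solutions extends to a solution in $C_{\mathfrak S}(\R;L^p)$.
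\end{defn}

When $p>2$, global results for data with some derivatives in $L^p$ are due to Dodson--Soffer--Spencer \cite{DSS}. For data that are only in $L^p$, Hyakuna proved local well-posedness for $2<p<4$ in \cite{Hlocal}, and global well-posedness for $2\le p<13/6$ in \cite{Hglobal}. The latter proof, the only one we know of, uses the splitting method of Bourgain \cite{Bourgain} and Vargas--Vega \cite{VV}. The datum is cut into a large $L^2$ part and a small remainder. Two equations are solved by means of trilinear estimates in Zhou's spaces, the solution is split again after each time step, and the increments of the mass are summed.

Our purpose is to prove the theorem without this scheme. Define $Q_q(r)$ by $2/Q_q(r)+1/r=1-1/q$. Zhou's spaces $Y^q_{a,0}$ are recalled in Section \ref{sec2}.

\begin{thm}\label{Main}
Let $2\le p<7/3$. Then {\rm(\ref{NLS})} is globally well posed in $L^p$.

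In detail, let $p\le p_0<3$. Every $\phi\in L^p$ gives rise to a unique global solution $u\in C_{\mathfrak S}(\R;L^p)$ satisfying
\begin{equation}\label{Yreg}
u|_{[-T,T]}\in Z_T\triangleq Y^2_{2,0}([-T,T])+Y^{p_0}_{p_0',0}([-T,T])
\end{equation}
for all $T>0$. Uniqueness holds even in $L^4([-T,T]\times\R)$, and $\phi\mapsto u$ is Lipschitz from each ball of $L^p$ to $C_{\mathfrak S}([-T,T];L^p)\cap Z_T$. For $3\le r\le6$,
\begin{equation}\label{Sreg}
u\in C(\R;L^2)\cap L^{Q_2(r)}_{loc}(\R;L^r)+L^{Q_{p_0}(r)}_{loc}(\R;L^r)\subset L^{Q_{p_0}(r)}_{loc}(\R;L^r).
\end{equation}
\end{thm}

The main theorem of \cite{Hglobal} is the case $p<13/6$, $p_0=3-\epsilon$.

The idea is the following. Write $U(-t)u(t)=\phi+w(t)$. Formally, mass conservation says that $\|\phi+w(t)\|_{L^2}^2=\|\phi\|^2_{L^2}$. Cancelling the infinite term leaves
\begin{equation}\label{mass}
\|w(t)\|_{L^2}^2=-2\re\int_\R w(t)\overline\phi\,dx.
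\end{equation}
This identity is meaningful and true, because $w(t)\in L^{q'}$ for all $2\le q<4$. Its left side is quadratic in $w$, while its right side is only linear. This gain is enough to bound $w$ in $L^2$ when $p<7/3$.

\begin{rem}
\begin{enumerate}
\item Several ingredients come from earlier work. The square integrability of the Duhamel term underlies \cite{VV}, and for $L^p$ data with $p\le3$ it is proved in \cite{Hlocal}. For smoother data and the defocusing equation, the mass and energy of the solution minus an explicit approximation are estimated in \cite{DSS,Klaus}. Subtracting an infinite constant from the mass is customary for the Gross--Pitaevskii equation, and deriving conservation laws directly from the integral equation is an idea of Ozawa \cite{Ozawa}. What we have not found elsewhere is the use of (\ref{mass}), with interpolation applied to $w$, in place of a decomposition of $\phi$.
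\item The splitting method also gives global solutions in Fourier--Lebesgue spaces \cite{Grunrock,HT} and in modulation spaces \cite{CHKP,Chai}. We do not claim that the exponent $7/3$ is beyond its reach, or that it is optimal.
\end{enumerate}
\end{rem}

Section \ref{sec2} contains the linear estimates, a local theory in $L^4_{t,x}$, and the proof of (\ref{mass}). In Section \ref{sec3} we prove a global $L^4_{t,x}$ bound and then read off the remaining assertions from the equation. No result of \cite{Hlocal,Hglobal} is used.

\medskip
\textbf{Notations.}
\begin{enumerate}
\item We write $a'=a/(a-1)$, $\langle f,g\rangle=\int_\R f\bar g\,dx$, and $\|u\|_{r,I}=\|u\|_{L^r(I\times\R)}$.
\item We put $N(u)\triangleq|u|^2u$ and $\D_{t_0}F(t)\triangleq i\int_{t_0}^tU(t-s)F(s)\,ds$.
\item A \emph{solution} of (\ref{NLS}) on a compact interval $I\ni0$ is a function $u\in L^4(I\times\R)$ such that $u(t)=U(t)\phi+\D_0N(u)(t)$ in $\mathcal S'(\R)$ for $t\in I$. The requirement $u\in L^4$ is automatic in the class (\ref{Yreg}), by Corollary \ref{L4}.
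\end{enumerate}

\section{Function spaces and basic estimates}\label{sec2}

\subsection{Function spaces}
Zhou's spaces are needed only for the assertion (\ref{Yreg}). They play no part in the construction of the solution.

\begin{defn}
Let $I=[T_1,T_2]$ and $1\le q,a<\infty$. The space $Y^q_{a,0}(I)$ consists of all
\begin{equation}\label{Ydef}
u(t)=U(t)\Bigl(f+\int_{T_1}^tH(s)\,ds\Bigr),\qquad f\in L^q,\quad H\in L^a(I;L^q),
\end{equation}
with the norm $\|f\|_{L^q}+\|H\|_{L^a(I;L^q)}$.
\end{defn}

For $2\le p\le p_0<\infty$ we have
\begin{equation}\label{Yemb}
Y^p_{p',0}(I)\hookrightarrow Y^2_{2,0}(I)+Y^{p_0}_{p_0',0}(I).
\end{equation}
Indeed, take $u$ of norm at most $1$. The parts of $f$ where $|f|>1$ and $|f|\le1$ have norm at most $1$ in $L^2$ and $L^{p_0}$, respectively. Cut $H(t)=H_1(t)+H_2(t)$ in the same way at the height $\lambda(t)=\|H(t)\|_{L^p}^{p'}$. Since $\|H(t)\|_{L^p}^p=\lambda(t)^{p-1}$, both $\|H_1(t)\|_{L^2}^2$ and $\|H_2(t)\|_{L^{p_0}}^{p_0'}$ are at most $\lambda(t)$, whose integral is at most $1$.

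\subsection{Linear estimates}
We take for granted the dispersive and Strichartz estimates \cite[Chapter 2]{Caz}: for $2\le r<\infty$ and any interval $I\ni t_0$,
\begin{gather}
\|U(t)f\|_{L^r}\le|t|^{\frac1r-\frac12}\|f\|_{L^{r'}},\label{disp}\\
\|U(t)f+\D_{t_0}F\|_{L^{Q_2(r)}(I;L^r)}\le C_r\bigl(\|f\|_{L^2}+\|F\|_{L^{8/7}(I;L^{4/3})}\bigr),\label{Str}
\end{gather}
and the function on the left of (\ref{Str}) is in $C(I;L^2)$. Note that $Q_2(2)=\infty$ and $Q_2(4)=8$. For bounded $I$, the norm of $F$ in (\ref{Str}) is at most $|I|^{1/8}\|F\|_{4/3,I}$.

The next lemma is a known form of the Fefferman--Stein restriction estimate \cite{Fefferman}; see \cite{HT,Hlocal}. We include the classical argument.

\begin{lem}\label{FS}
Let $2\le q<4$ and $2<r<\infty$, and suppose that $Q=Q_q(r)$ satisfies $0<1/Q<\min(1/4,1/2-1/r)$. Then
\begin{equation}\label{FSest}
\bigl\||t|^{\frac1q-\frac12}U(t)f\bigr\|_{L^Q(\R;L^r)}\le C\|f\|_{L^q}.
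\end{equation}
\end{lem}

\begin{proof}
By density we may assume $f\in\mathcal S$. Let $Ef(s,\xi)=\int e^{i(sy^2+\xi y)}f(y)\,dy$. The formula for the kernel of $U(t)$ gives $|U(t)f(x)|=|4\pi t|^{-1/2}|Ef(1/4t,-x/2t)|$. By a change of variables, the left side of (\ref{FSest}) is therefore a constant multiple of $\|Ef\|_{L^Q(\R;L^r)}$.

Suppose first that $Q=r$, that is, $r=3q'>4$. Put $\rho=(r/2)'\in(1,2)$. We have
\[
(Ef)^2(s,\xi)=2\iint_{y>z}e^{i(s(y^2+z^2)+\xi(y+z))}f(y)f(z)\,dy\,dz,
\]
and $(y,z)\mapsto(y^2+z^2,y+z)$ is injective on $\{y>z\}$ with Jacobian $2|y-z|$. The Hausdorff--Young and Hardy--Littlewood--Sobolev inequalities give
\[
\|Ef\|_{L^r(\R^2)}^{2\rho}\le C\iint\frac{|f(y)|^\rho|f(z)|^\rho}{|y-z|^{\rho-1}}\,dy\,dz\le C\|f\|_{L^q}^{2\rho},
\]
the latter because $2\rho/q+(\rho-1)=2$.

For $q=2$ the lemma follows from (\ref{Str}). For $q>2$ the point $(1/Q,1/r)$ lies in the open triangle with vertices $(0,\frac12)$, $(\frac14,0)$, $(\frac14,\frac14)$. Hence it lies on a segment joining a point where $q=2$ to a diagonal point where $4<Q=r<6$. Since $1/q=1-2/Q-1/r$ is affine along this segment, the Riesz--Thorin theorem for mixed norms \cite{BP}, applied to $E$, finishes the proof.
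\end{proof}

\begin{cor}\label{L4}
Let $2\le q<4$ and $0\le t_1\le T$. With $C=C(q,T)$,
\begin{gather}
\|U(t)f\|_{4,[-T,T]}\le C\|f\|_{L^q},\label{lin}\\
\Bigl\|\int_0^{t_1}U(-s)F(s)\,ds\Bigr\|_{L^{q'}}\le C\|F\|_{4/3,[0,t_1]}.\label{dual}
\end{gather}
Moreover, $Y^q_{a,0}([-T,T])\subset L^4([-T,T]\times\R)$ for all $a\ge1$.
\end{cor}

\begin{proof}
We have $4<Q_q(4)\le8$, and the weight in (\ref{FSest}) is bounded below on $[-T,T]$. This gives (\ref{lin}). The dual estimate (\ref{dual}) follows from
\begin{equation}\label{pair}
\Bigl\langle\int_0^{t_1}U(-s)F(s)\,ds,f\Bigr\rangle=\int_0^{t_1}\langle F(s),U(s)f\rangle\,ds,
\end{equation}
which holds for $f\in\mathcal S$ and then, by density, for all $f\in L^q$. For the inclusion, apply Minkowski's inequality and (\ref{lin}) to (\ref{Ydef}).
\end{proof}

\subsection{Nonlinear estimates}
Differences of the nonlinearity are handled by the identity
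\begin{equation}\label{diff}
N(u)-N(v)=(|u|^2+|v|^2)(u-v)+uv\,\overline{(u-v)}.
\end{equation}

\begin{prop}\label{local}
Let $I=[t_0,t_1]$, and consider the equation $u=h+\D_{t_0}N(u)$ in $L^4(I\times\R)$.
\begin{enumerate}
\item[(i)] If $|I|^{1/8}\|h\|_{4,I}\le1/6$, it has a solution with $\|u\|_{4,I}\le2\|h\|_{4,I}$.
\item[(ii)] If $u,\tilde u$ are solutions for $h,\tilde h$, both of norm at most $K$, then
$\|u-\tilde u\|_{4,I}\le C(K,I)\|h-\tilde h\|_{4,I}$. In particular, solutions are unique.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\|u\|_{4,I},\|\tilde u\|_{4,I}\le K$ and $\mu\ge0$. By (\ref{disp}) with $r=4$, Young's inequality $L^2*L^{4/3}\subset L^4$ in time, and (\ref{diff}),
\[
\bigl\|e^{-\mu t}\D_{t_0}(N(u)-N(\tilde u))\bigr\|_{4,I}\le3K^2k_\mu\|e^{-\mu t}(u-\tilde u)\|_{4,I},
\]
where $k_\mu=\|t^{-1/4}e^{-\mu t}\|_{L^2(0,|I|)}$. For (i), take $\mu=0$ and $K=2\|h\|_{4,I}$. Then $k_0=\sqrt2|I|^{1/4}$ and $3K^2k_0\le1/2$, so $u\mapsto h+\D_{t_0}N(u)$ is a contraction of the ball of radius $K$ into itself. For (ii), take $\mu$ so large that $3K^2k_\mu\le1/2$. Then $\|e^{-\mu t}(u-\tilde u)\|_{4,I}\le2\|e^{-\mu t}(h-\tilde h)\|_{4,I}$.
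\end{proof}

\begin{prop}\label{identity}
Let $2\le p<4$ and $\phi\in L^p$. Let $u$ be a solution of {\rm(\ref{NLS})} on $[0,\tau]$, and put
\[
w(t)\triangleq U(-t)u(t)-\phi=i\int_0^tU(-s)N(u(s))\,ds.
\]
Then $w\in C([0,\tau];L^2)$, $w(t)\in L^{p'}$, and {\rm(\ref{mass})} holds for $0\le t\le\tau$.
\end{prop}

\begin{proof}
Since $N(u)\in L^{4/3}([0,\tau]\times\R)$, the first two claims follow from (\ref{Str}) and (\ref{dual}). For every $F\in L^{4/3}([0,\tau]\times\R)$,
\[
\Bigl\|\int_0^tU(-s)F(s)\,ds\Bigr\|_{L^2}^2=2\re\int_0^t\langle iF(s),\D_0F(s)\rangle\,ds.
\]
For test functions $F$ this is seen by differentiating in $t$, and both sides are continuous in $F$ by (\ref{Str}) with $r=2,4$. Now take $F=N(u)$, so that $\D_0F(s)=u(s)-U(s)\phi$. As $\re\langle iN(u),u\rangle=0$, we obtain from (\ref{pair})
\[
\|w(t)\|_{L^2}^2=-2\re\int_0^t\langle iN(u(s)),U(s)\phi\rangle\,ds=-2\re\langle w(t),\phi\rangle.\qedhere
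\]
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec3}

\subsection{A global existence theorem in $L^4$}
Theorem \ref{Main} will be deduced from the following bound.

\begin{thm}\label{key}
Let $2\le p<7/3$ and $M,T>0$. If $\|\phi\|_{L^p}\le M$, then {\rm(\ref{NLS})} has a solution on $[0,T]$, and $\|u\|_{4,[0,T]}\le C(p,M,T)$.
\end{thm}

\subsection{Proof of Theorem \ref{key}}
In this proof, constants depend only on $p,M,T$. Let $u$ be a solution on $[0,\tau]$, where $0\le\tau\le T$, and let $w$ be as in Proposition \ref{identity}. We estimate each of the finite quantities
\[
A\triangleq\sup_{0\le t\le\tau}\|w(t)\|_{L^2},\qquad K\triangleq\|u\|_{4,[0,\tau]}
\]
in terms of the other.

\medskip
\textbf{Step 1.} We bound $A$ by $K$. Since $p<7/3$, we can fix $\theta$ with $2-4/p<\theta<2/7$. Define $q$ by
\[
\frac1p=\frac{1-\theta}2+\frac\theta q.
\]
The lower bound on $\theta$ ensures that $2\le q<4$. By (\ref{mass}), H\"older's inequality and (\ref{dual}),
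\[
\|w(t)\|_{L^2}^2\le2M\|w(t)\|_{L^{p'}}\le2M\|w(t)\|_{L^2}^{1-\theta}\|w(t)\|_{L^{q'}}^\theta\le CA^{1-\theta}K^{3\theta}.
\]
Hence
\begin{equation}\label{AK}
A^{1+\theta}\le CK^{3\theta}.
\end{equation}

\textbf{Step 2.} We bound $K$ by $A$. Let $J=[t_0,t_1]\subset[0,T]$ with $t_0\le\tau$. On $J$ the integral equation reads
\[
u=h+\D_{t_0}N(u),\qquad h(t)=U(t)\phi+U(t)w(t_0).
\]
By (\ref{lin}) and (\ref{Str}) with $r=4$, we have $\|h\|_{4,J}\le C_1(1+|J|^{1/8}A)$ for some $C_1\ge1$. Suppose that
\[
|J|\le\delta(A)\triangleq(12C_1)^{-8}(1+A)^{-4}.
\]
Then $\|h\|_{4,J}\le2C_1(1+A)^{1/2}$ and $|J|^{1/8}\|h\|_{4,J}\le1/6$. By Proposition \ref{local}, the equation has exactly one solution on $J$, and its norm is at most $4C_1(1+A)^{1/2}$. Dividing $[0,\tau]$ into at most $1+T/\delta(A)$ such intervals and adding fourth powers, we get
\begin{equation}\label{KA}
K^4\le C(1+A)^6.
\end{equation}
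The choice $t_0=\tau$ also shows that $u$ extends to $[0,\min(\tau+\delta(A),T)]$.

\medskip
\textbf{Step 3.} Together, (\ref{AK}) and (\ref{KA}) give
\[
A^{1+\theta}\le C(1+A)^{9\theta/2}.
\]
Since $\theta<2/7$, we have $9\theta/2<1+\theta$. Thus $A\le A_0$ for a constant $A_0$ independent of $\tau$. Starting from $\tau=0$, we can therefore extend the solution in steps of the fixed length $\delta(A_0)$ until it reaches $T$. The bound on $\|u\|_{4,[0,T]}$ follows from (\ref{KA}). \qed

\subsection{Proof of Theorem \ref{Main}}
Fix $T>0$ and put $I=[-T,T]$. Theorem \ref{key}, Proposition \ref{local}(ii), (\ref{lin}) and the symmetry $u(t)\mapsto\overline{u(-t)}$ give a unique solution $u\in L^4(I\times\R)$, which is a Lipschitz function of $\phi$ on each ball of $L^p$. As $T$ is arbitrary, $u$ is global. Uniqueness in $Z_T$ follows from Corollary \ref{L4}. It remains to establish the regularity of $u$ and the Lipschitz dependence in the stated norms. Write
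\[
u=z+v,\qquad z=U(t)\phi,\qquad v=\D_0N(u).
\]

We begin with (\ref{Sreg}). By (\ref{Str}), $v\in C(I;L^2)\cap L^{Q_2(r)}(I;L^r)$ for $2\le r<\infty$. If $3\le r\le6$, then
\[
0<\frac2{Q_p(r)}<\frac23-\frac1r\le\min\Bigl(\frac12,1-\frac2r\Bigr),
\]
so $z\in L^{Q_p(r)}(I;L^r)$ by Lemma \ref{FS}. Since $Q_{p_0}(r)\le Q_p(r)\le Q_2(r)$, this proves (\ref{Sreg}).

Next, let $r=3p'\in(4,6]$ and $\omega(t)=|t|^{1/p-1/2}$. Then $\omega\in L^p(I)$, $Q_p(r)=r\le Q_2(r)$, and $Q_2(6)=6$. Lemma \ref{FS} and (\ref{Str}) therefore give
\begin{equation}\label{norms}
\omega z,\ z,\ v,\ u\in L^r(I\times\R),\qquad v\in L^6(I\times\R).
\end{equation}
By (\ref{disp}) we have $\|U(-t)g\|_{L^p}\le\omega(t)\|g\|_{L^{p'}}$. Using this, the unitarity of $U(t)$ on $L^2$, (\ref{diff}) and H\"older's inequality, we find
\begin{align}
\|U(-t)N(u)\|_{L^1(I;L^p)}&\le\|\omega\|_{L^p(I)}\|u\|_{r,I}^3,\label{e1}\\
\|U(-t)N(v)\|_{L^2(I;L^2)}&=\|v\|_{6,I}^3,\label{e2}\\
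\|U(-t)(N(u)-N(v))\|_{L^{p'}(I;L^p)}&\le\tfrac32\bigl(\|u\|_{r,I}^2+\|v\|_{r,I}^2\bigr)\|\omega z\|_{r,I}.\label{e3}
\end{align}
By (\ref{e1}), $U(-t)u(t)=\phi+i\int_0^tU(-s)N(u(s))\,ds$ is continuous in $L^p$. Thus $u\in C_{\mathfrak S}(I;L^p)$. By (\ref{e2}) and (\ref{e3}),
\[
u=\D_0N(v)+\bigl[z+\D_0(N(u)-N(v))\bigr]\in Y^2_{2,0}(I)+Y^p_{p',0}(I),
\]
and (\ref{Yreg}) follows from (\ref{Yemb}).

Finally, let $\phi$ vary in a ball of $L^p$. Since $u\in L^4(I\times\R)$ is a bounded Lipschitz function of $\phi$, so is $N(u)\in L^{4/3}(I\times\R)$. By (\ref{Str}) and (\ref{FSest}), so is each function in (\ref{norms}), in the space indicated there. The expressions $N(u)$, $N(v)$ and $N(u)-N(v)=(|u|^2+|v|^2)z+uv\bar z$ are sums of products of three factors. Hence the estimates behind (\ref{e1})--(\ref{e3}) apply to their differences, one factor at a time. This shows that $\phi\mapsto u$ is Lipschitz into $C_{\mathfrak S}(I;L^p)\cap Z_T$. In particular, the conditions of Definition \ref{WP} hold with any $T>0$. \qed

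\end{document}
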